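\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\D}{D}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{V_{n,k,P}}
\newcommand{\hP}{\widehat{P}}

\title{A Short Proof of Multinomial Concentration in Relative Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Agrawal's theorem that the relative entropy of the
  empirical distribution of $n$ independent samples, with respect to the true
  distribution on $k$ symbols, has moment generating function at most
  $(1-t/n)^{-(k-1)}$ for $0\leq t<n$. Earlier proofs majorize the moment
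  generating function by a polynomial, which they evaluate through several
  inductions. We instead reveal the samples one at a time and compare the
  empirical and true probabilities of the newest one. The argument needs only
  symmetry and Jensen's inequality, and treats every alphabet size at once.
  It also gives a sharper bound, which has Paninski's bound on the mean and
  the method of types bound as special cases.
\end{abstract}

\section{Introduction}

How far can the empirical distribution of a sample stray from the distribution
that produced it? In goodness-of-fit testing on a finite alphabet, a natural
measure of this distance is the relative entropy, since it agrees up to scaling
with the likelihood-ratio statistic.

\begin{defn}\label{defn:div}
  Let $P=(p_1,\dots,p_k)$ be a distribution on $\{1,\dots,k\}$ with $k\geq2$,
  and let $Y_1,\dots,Y_n$ be independent samples from $P$. For $1\leq m\leq n$,
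  write $\hP_m$ for the empirical distribution of $Y_1,\dots,Y_m$, so that
  $n\hP_n$ is multinomial with parameters $n$ and $P$. Define
  \[
    \V=\D(\hP_n\,\|\,P),
    \qquad\text{where}\qquad
    \D(Q\,\|\,P)=\sum_{i:\,q_i>0}q_i\log\frac{q_i}{p_i}
  \]
  and logarithms are natural.
\end{defn}

Paninski \cite{paninski} proved that the mean of $\V$ is at most
$\log(1+\frac{k-1}{n})$, so one expects useful tail bounds once the deviation
is of order $k/n$. The method of types \cite{csiszar} and its refinement by
Mardia et al.\ \cite{mardia} miss this scale by a logarithmic factor when
$n\gg k$. Agrawal \cite{agrawal20} removed that factor:

\begin{thm}[\cite{agrawal20}]\label{thm:tail}
  For every $\eps>\frac{k-1}{n}$,
  \[
    \Pr[\V\geq\eps]\leq e^{-n\eps}\left(\frac{e\eps n}{k-1}\right)^{k-1}.
  \]
\end{thm}

This follows by Markov's inequality from the main theorem of that paper, which
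compares $\V$ with a gamma random variable of shape $k-1$ and rate $n$.

\begin{thm}[\cite{agrawal20}]\label{thm:mgf}
  For every real $0\leq t<n$,
  \[
    \E\bigl[\exp(t\,\V)\bigr]\leq\left(\frac{1}{1-t/n}\right)^{k-1}.
  \]
\end{thm}

We know of two earlier proofs. Agrawal reduces to $k=2$ by induction on $k$ and
majorizes the binomial moment generating function by a polynomial. A second
induction shows that the polynomial does not depend on $P$, and its
coefficients are then computed using Stirling numbers. Guo and Richardson
\cite{guo} use the analogous polynomial for general $k$. They too prove by
induction that it does not depend on $P$, and they evaluate it by deriving and
solving a recurrence in $k$ and $n$.

In this work, we prove Theorem~\ref{thm:mgf} without the polynomial and without
the reduction to $k=2$. We consider the ratio of the empirical to the true
probability of the $m$th sample, just after it is drawn. Given the final
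counts, the logarithm of this ratio has mean at least $\V$. Given the past, the
ratio itself has mean at most $1+\frac{k-1}{m}$. Multiplying the last $t$
ratios gives the theorem, because the sum of $1/m$ over the last $t$ indices is
at most $\log\frac{n}{n-t}$.

Section~\ref{sec:proof} contains the complete proof. In
Section~\ref{sec:discussion} we identify the earlier ideas on which it draws,
and compare the sharper bound it gives with those in the literature.

\section{Proof of Finite-Sample Bounds}\label{sec:proof}

For $1\leq m\leq n$, define the positive random variable
\[
  L_m=\frac{\hP_m(Y_m)}{P(Y_m)},
\]
which depends only on $Y_1,\dots,Y_m$. We take its conditional expectation in
two ways.

\subsection{Conditioning on the Final Counts}

\begin{lem}\label{lem:counts}
  $\E[\log L_m\mid\hP_n]\geq\V$.
\end{lem}
\begin{proof}
  Given $\hP_n$, all orderings of the sample are equally likely. Since $\hP_m$
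  is symmetric in $Y_1,\dots,Y_m$, the variables
  $\log\bigl(\hP_m(Y_j)/P(Y_j)\bigr)$ for $j\leq m$ therefore all have the same
  conditional mean. The last of them is $\log L_m$, and their average is
  $\D(\hP_m\,\|\,P)$. Also, each $Y_j$ has conditional law $\hP_n$, so
  $\E[\hP_m\mid\hP_n]=\hP_n$. By convexity of $\D(\,\cdot\,\|\,P)$,
  \[
    \E[\log L_m\mid\hP_n]
    =\E\bigl[\D(\hP_m\,\|\,P)\bigm|\hP_n\bigr]
    \geq\D(\hP_n\,\|\,P).\qedhere
  \]
\end{proof}

\subsection{Conditioning on the Past}

\begin{lem}\label{lem:past}
  $\E[L_m\mid Y_1,\dots,Y_{m-1}]\leq1+\frac{k-1}{m}$.
\end{lem}
\begin{proof}
  If symbol $i$ occurs $N_i$ times among $Y_1,\dots,Y_{m-1}$, then the
  conditional mean is
  \[
    \sum_{i:\,p_i>0}p_i\cdot\frac{N_i+1}{m\,p_i}\leq\frac{(m-1)+k}{m}.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mgf}]
  Let $w_1,\dots,w_n\in[0,1]$ be any weights with sum $t$. By
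  Lemma~\ref{lem:counts}, $t\,\V\leq\E[\sum_m w_m\log L_m\mid\hP_n]$. Hence
  \begin{equation}\label{eqn:weights}
    \E\bigl[\exp(t\,\V)\bigr]
    \leq\E\Biggl[\prod_{m=1}^n L_m^{w_m}\Biggr]
    \leq\prod_{m=1}^n\left(1+\frac{k-1}{m}\right)^{w_m}.
  \end{equation}
  The first inequality is Jensen's inequality for $\exp$. For the second,
  integrate out $Y_n,\dots,Y_1$ in that order, using Lemma~\ref{lem:past} and
  the concavity of $x\mapsto x^{w_m}$ at each step.

  Now take $w_m$ to be the length of $[m-1,m]\cap[n-t,n]$. (For integer $t$,
  this puts weight $1$ on each of the last $t$ samples.) Since
  $1+x\leq e^x$, and $1/m\leq1/s$ for $s\in(m-1,m]$, the logarithm of the right
  side of \eqref{eqn:weights} is at most
  \[
    (k-1)\sum_{m=1}^n\frac{w_m}{m}
    \leq(k-1)\int_{n-t}^n\frac{ds}{s}
    =(k-1)\log\frac{1}{1-t/n}.\qedhere
  \]
\end{proof}

The tail bound now follows as in \cite{agrawal20}.

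\begin{proof}[Proof of Theorem~\ref{thm:tail}]
  Markov's inequality gives
  $\Pr[\V\geq\eps]\leq e^{-t\eps}(1-t/n)^{-(k-1)}$ for $0\leq t<n$. Set
  $t=n-(k-1)/\eps$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Related techniques}

The ingredients of the proof have appeared separately. Up to the factor
$1+\frac{k-1}{m}$, the variable $L_m$ is the likelihood ratio against $P$ of
Laplace's add-one predictor $(N_i+1)/(m-1+k)$. The product of all $n$ of these
likelihood ratios is the Dirichlet mixture martingale of Jonsson et al.\
\cite[Proposition~1]{jonsson}, whose time-uniform bound on $\V$ retains the
logarithmic factor. The convexity step in Lemma~\ref{lem:counts} is the reverse
submartingale property of empirical divergences. Manole and Ramdas
\cite{manole} use this property to make fixed-sample bounds, including that of
\cite{guo}, uniform in time. Symmetry among the samples is also a known way to
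bound the expected risk of Laplace's predictor (see \cite{mourtada}), and
transferring exponential moments by conditioning and Jensen's inequality is a
device of Hoeffding \cite{hoeffding}.

Avoiding a logarithm by keeping only the final terms of a sequence is known as
suffix averaging \cite{rakhlin}. Aden-Ali et al.\ \cite{adenali} combine it
with forward and reverse martingales to prove PAC bounds. Van der Hoeven et
al.\ \cite{hoeven} apply it to estimation in relative entropy with the
arguments reversed, taking a concentration bound for $\V$ as an input. To our
knowledge, these ideas have not previously been combined to prove
\eqref{eqn:weights} or Theorem~\ref{thm:mgf}.

\subsection{Moment generating function bounds}

Inequality \eqref{eqn:weights} holds for all weights in $[0,1]$, including the
case $t=n$. Putting weight $1$ on the last $t$ samples gives, for every integer
$0\leq t\leq n$,
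\begin{equation}\label{eqn:integer}
  \E\bigl[\exp(t\,\V)\bigr]\leq\binom{n+k-1}{t}\bigg/\binom{n}{t}.
\end{equation}
At $t=1$ the right side is $1+\frac{k-1}{n}$, and Jensen's inequality recovers
Paninski's bound on the mean. At $t=n$ it is $\binom{n+k-1}{k-1}$, the number
of types.

Guo and Richardson \cite{guo} also sharpen Theorem~\ref{thm:mgf}, obtaining the
upper bound
\[
  \sum_{j=0}^n\frac{n!}{n^j(n-j)!}\binom{j+k-2}{k-2}\left(\frac tn\right)^j
  \qquad(0\leq t\leq n).
\]
For $n\geq2$, neither refinement dominates the other. They show that their
bound at $t=n$ is below the number of types. On the other hand, for $0<t<1$ the
choice $w_n=t$ in \eqref{eqn:weights} gives $(1+\frac{k-1}{n})^t$, which is
below $1+\frac{(k-1)t}{n}$, the sum of their first two terms.

Agrawal \cite{agrawal22} later bounded the \emph{centered} moment generating
function using negative association. That result has shape $2k$ and requires
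$t<n/2$, so it does not contain Theorem~\ref{thm:mgf}. Our argument does not
address the centered problem, nor the conjectures in \cite{agrawal20} on
approaching the asymptotic shape $(k-1)/2$.

\subsection{Tail bound}

By Markov's inequality and \eqref{eqn:weights}, $\Pr[\V\geq\eps]$ is at most
$\prod_m\bigl(e^{-\eps}(1+\frac{k-1}{m})\bigr)^{w_m}$. Optimizing each weight
separately gives
\begin{equation}\label{eqn:product}
  \Pr[\V\geq\eps]\leq
  \prod_{m=1}^n\min\left\{1,\;e^{-\eps}\left(1+\frac{k-1}{m}\right)\right\}.
\end{equation}
Theorem~\ref{thm:tail} and the method of types bound
$e^{-n\eps}\binom{n+k-1}{k-1}$ both come from particular choices of weights, so
\eqref{eqn:product} is at least as strong as each of them for every $\eps$ to
which they apply. Its right side is below $1$ exactly when
$\eps>\log(1+\frac{k-1}{n})$, that is, as soon as $\eps$ exceeds Paninski's
bound on the mean.

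\end{document}
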